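# A counterexample to the Idempotent Measure Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Idempotent Measure Conjecture predicts that every idempotent generically stable (fim) Keisler measure on a definable group is the invariant measure of a type-definable subgroup. We disprove it, already for types. The example is a free group with one extra equivalence relation. It carries a generically stable type whose two-sided translates are all idempotent and pairwise distinct. We also answer negatively the weaker question of support transitivity. Quantifiers are controlled by a uniformity theorem for algebraic extensions in free groups, combined with an amalgamation theorem for actions on trees without a metric.

## 1. Introduction

In an NIP theory, a definable and finitely satisfiable Keisler measure is uniformly approximated by finite averages [HPS]. Gannon [Ga] proved this for a single NIP formula in an arbitrary theory. Much subsequent work asks what survives of generic stability without any tameness assumption on the theory. The right notion is now known to be that of a *frequency interpretation measure* (fim) [CGH2].

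For a global type $p$ definable over a model $M$, fim is the same as generic stability in the sense of [PT]; see [CoG]. It says that for every formula $\varphi(x;y)$ there is $N$ such that, for every $b$ and every Morley sequence of $p$ over $M$, at most $N$ terms of the sequence disagree with $p$ about $\varphi(x;b)$.

On a definable group, the convolution $\mu*\nu$ is the image of the Morley product $\mu\otimes\nu$ under multiplication. On a locally compact group, the idempotent probability measures are the Haar measures of compact subgroups [Py]. Chernikov, Gannon and Krupiński asked for the definable counterpart [CGK, Problem 3.41], which is now known as follows [H1, H2].

**Idempotent Measure Conjecture.** *Let $\mu$ be a global fim measure on a type-definable group, with $\mu*\mu=\mu$. Then $\mu$ concentrates on its stabilizer $\{g:\mu*\delta_g=\mu\}$. Equivalently, $\mu$ is the unique invariant measure on a type-definable subgroup.*

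The conjecture has been proved in these cases:

- stable theories, by Chernikov and Gannon [ChG];
- abelian groups, and types in rosy or inp-minimal theories, by Chernikov, Gannon and Krupiński [CGK];
- definable groups built by finitely many extensions from virtually solvable groups and stable, stably embedded groups, by Hoffmann [H1];
- NIP theories, by Chernikov [Ch];
- NSOP$_1$ theories, by Hoffmann [H2], whose preprint is also listed under a title announcing the NATP case.

A variant for automorphism groups was refuted in [H1]. The conjecture itself remained open, even for types. We show that it is false.

**Theorem 1.1.** *There is an equivalence relation $\sim$ on the free group $F_\omega$ of countably infinite rank such that the theory of $M=(F_\omega,\cdot,\sim)$ has a global $1$-type $p$ with the following properties.*

1. *$p$ is generically stable, hence fim, over $M$.*
2. *$p^{-1}=p$, and $p*\delta_g*p=p$ for every $g$ in the monster model. In particular $p*p=p$.*
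3. *The types $\delta_g*p*\delta_h$ are pairwise distinct as $(g,h)$ varies. In particular, the left and right stabilizers of $p$ are trivial.*

A weaker question [CGK, Problem 3.48] asks whether every idempotent fim measure $\mu$ is *support transitive*, meaning that $\mu*q=\mu$ for every $q$ in the support of $\mu$.

**Corollary 1.2.** *The Idempotent Measure Conjecture fails for a type on a definable group. The same group has an idempotent fim measure that is not support transitive.*

*Proof.* By (2), $p\ne\delta_1$, so by (3) it does not concentrate on its stabilizer.

Take $h\neq1$ and put $p'=p*\delta_h\ne p$. By (2), $q*q'=q'$ for all $q,q'\in\{p,p'\}$. Hence $\mu=\frac12(p+p')$ is idempotent and $\mu*p=p\neq\mu$. It is fim because translates and convex combinations of fim measures are fim [CGH1]. ∎

### The idea

In the free group on $a_0,a_1,\dots$, let $g\sim h$ mean that $g$ and $h$ have the same first letter. For quantifier-free formulas, the limit type of $(a_i)$ is generically stable and idempotent. It is not translation invariant, since $ga_i\sim g$ for $g\ne1$ and large $i$.

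Quantifiers destroy this example, because "$x$ is a subword of $y$" is definable. We therefore enlarge the Cayley tree until every generic element occurs as a subword of every element $a_1\cdots a_n$, and similarly for all other configurations. Segments then contain proper translates of themselves, so the tree cannot carry an invariant metric.

Section 2 proves the uniformity theorem for free groups. Sections 3 and 4 construct the tree. Section 5 gives a back-and-forth system, and Section 6 proves Theorem 1.1.

Two known arguments are used and reproved in the form needed: Jaikin-Zapirain's theorem on $L^2$-closures [J] (Lemma 2.1), and the index count of Gaboriau and Levitt [GL] (Lemma 3.1). Simply transitive actions on median sets were studied by Basarab [Ba]. Our use of ordered coset spaces in amalgamation is inspired by [BG] and [ADS].

## 2. Algebraic extensions of bounded rank

In this section $G$ is a free group with basis $X$, of any cardinality. An extension $H\le E$ of subgroups is *algebraic* if no proper free factor of $E$ contains $H$ [MVW]. We use four standard facts.

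- **(F1)** If $J\le G_1*G_2$, then $(J\cap G_1)*(J\cap G_2)$ is a free factor of $J$ (Kurosh).
- **(F2)** If $E$ is algebraic over $H$ and $E\le L$, then every free factor of $L$ containing $H$ contains $E$. This follows from (F1). Consequently $\langle E,H'\rangle$ is algebraic over $H'$ whenever $H\le H'$.
- **(F3)** Every finitely generated $L\ge H$ can be written as $E*F$ with $E$ algebraic over $H$.
- **(F4)** If $\operatorname{rk}\langle H,H'\rangle=\operatorname{rk}H+\operatorname{rk}H'<\infty$, then $\langle H,H'\rangle=H*H'$ (the Hopf property).

### Flats

Fix a bi-invariant order on $G$. Let $D=\mathbb Q((G))$ be the Malcev–Neumann division ring of series with well-ordered support. Order $D$ by the sign of the leading coefficient, so that elements of $G$ are positive.

Let $R=\mathbb Q[G]$. For $H\le G$, let $I_H$ be the left ideal generated by the elements $h-1$ with $h\in H$. It is a free $R$-module of rank $\operatorname{rk}H$, and $R/I_H=\mathbb Q[G/H]$. Put
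$$V=D\otimes_R I_G,\qquad c(g)=1\otimes(g-1),\qquad V_H=\operatorname{span}_Dc(H).$$
Then $c(gh)=c(g)+gc(h)$, the set $c(X)$ is a basis of $V$, and $D\otimes_R(I_G/I_H)=V/V_H$. Also $\dim V_H\le \operatorname{rk}H$. Define the subgroup
$$\overline H=\{g:c(g)\in V_H\}.$$

Parts (a) and (b) of the next lemma are due to Jaikin-Zapirain [J]. We include a short proof.

**Lemma 2.1.** *Let $H$ be finitely generated.*

*(a) The natural map $I_G/I_{\overline H}\to V/V_H$ is injective.*

*(b) $\operatorname{rk}\overline H=\dim V_H$.*

*(c) $G/\overline H$ has a $G$-invariant linear order.*

*Proof.* Call a left $R$-module $N$ *torsion-free* if it embeds in a $D$-vector space, or equivalently if $N\to D\otimes_RN$ is injective. Unlabelled tensor products are over $\mathbb Q$.

*Step 1: if $N$ is torsion-free, then $\operatorname{Tor}^R_1(D,N)=0$.* The resolution given by the Cayley tree identifies this group with the kernel of
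$$\bigoplus_{x\in X}D\otimes N\to D\otimes N,\qquad (d\otimes n)_x\mapsto dx\otimes n-d\otimes xn.$$
It therefore suffices to treat $N=D$. Regard an element of $D\otimes D$ as a function on $G\times G$. For fixed $x,z$, its support contains only finitely many pairs $(g,h)$ with $gxh=z$. Indeed, both coordinates range over well-ordered sets, and $h$ decreases as $g$ increases.

Let $(f_x)$ be in the kernel and fix $z$. Give the edge $(g,gx)$ of the Cayley tree the coefficient $f_x(g,x^{-1}g^{-1}z)$. This defines a finitely supported cycle on a tree, so it vanishes. Thus every $f_x$ is zero.

It follows from the Tor sequence that an extension of torsion-free modules is torsion-free.

*Step 2: if $N$ is torsion-free, so is $N\otimes N'$ with the diagonal action, for every module $N'$.* Again assume $N=D$. Series with well-ordered support in $G$ and coefficients in the vector space $N'$ form a left $D$-space, with $G$ acting on the support only. The map
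$$\Big(\sum_g d_gg\Big)\otimes n\longmapsto\sum_g g\,[d_g\,g^{-1}n]$$
is an $R$-linear embedding into this space, where the brackets enclose the coefficients.

*Step 3.* Let $\tau$ be the kernel of $I_G/I_H\to V/V_H$, and put $Q=\mathbb Q[G/H]/\tau$. The kernel $Q_0$ of the augmentation $Q\to\mathbb Q$ is torsion-free. The kernel of $Q\otimes Q\to\mathbb Q$ has the submodule $Q_0\otimes Q$, with quotient $Q_0$, so it too is torsion-free.

Hence the $R$-linear map $\mathbb Q[G/H]\to Q\otimes Q$ sending each coset $u$ to $\bar u\otimes\bar u$ kills $\tau$. It induces a linear map $\Delta:Q\to Q\otimes Q$ with $\Delta\bar u=\bar u\otimes\bar u$.

Distinct elements $\bar u$ are now linearly independent. They are nonzero, and if $\bar u=\sum\lambda_i\bar u_i$ with the $\bar u_i$ independent, then applying $\Delta$ gives $\lambda_i\lambda_j=\delta_{ij}\lambda_i$, so $\bar u$ is one of the $\bar u_i$. Two cosets $gH,g'H$ have the same image in $Q$ exactly when $g\overline H=g'\overline H$. Thus $Q=\mathbb Q[G/\overline H]$, which proves (a).

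By (a) and Step 1, the map $D\otimes_RI_{\overline H}\to V$ is injective. Its image is $V_H$, which proves (b).

For (c), order $V/V_H$ lexicographically using a basis. The action $g\cdot v=gv+c(g)$ preserves this order, and the stabilizer of $0$ is $\overline H$. ∎

A *flat* is a finitely generated subgroup $B$ with $\overline B=B$. By (b), this means that every subgroup properly containing $B$ has larger rank. By (F1), a flat of $G$ remains a flat in any free group having $G$ as a free factor. For finitely generated $H$, the flat $\overline H$ has least rank among subgroups containing $H$, so it is algebraic over $H$.

### The uniformity theorem

**Lemma 2.2.** *Let $B$ be a flat of rank $k$. Let $L_1,\dots,L_n\ge B$ be subgroups such that the sum of the spaces $V_{L_i}/V_B$ is direct. Let $x_i\in L_i\cap(X\cup\{1\})$. Then $\langle B,x_i\rangle$ is a free factor of $L_i$ for all but at most $\beta(k)=3k(12k+2)$ indices $i$.*

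*Proof.* By Lemma 2.1(a), the kernels of the maps $\mathbb Q[G/B]\to\mathbb Q[G/L_i]$ are linearly independent subspaces. By inversion, the same holds for right cosets.

Let $\pi_i$ be the projection from the Schreier graph of $B$ to that of $L_i$. Counting dimensions separately for each edge label gives
$$\sum_i\big(|\Phi|-|\pi_i\Phi|\big)\le|\Phi| \tag{1}$$
for every finite set $\Phi$ of edges.

Cut the based core graph of $B$ at its base point and at its vertices of degree at least three. This gives $m\le3k$ arcs. List them as $\alpha_1,\dots,\alpha_m$, with lengths $\ell_1\le\dots\le\ell_m$. Let $\Phi_s$ be the set of edges in the first $s$ arcs, so that $|\Phi_s|\le s\ell_s$.

Call $i$ *$s$-good* if $\alpha_s$ contains an edge $e_s$ such that

- no other edge of $\Phi_s$ has the same image under $\pi_i$; and
- if $x_i\notin B$, the label of $e_s$ is not $x_i$.

The elements $x_i\notin B$ are distinct, by directness of the sum. So at most two of them label at least half of $\alpha_s$. Any other index that is not $s$-good satisfies $|\Phi_s|-|\pi_i\Phi_s|\ge\ell_s/4$, and by (1) there are at most $4s$ such indices. Hence all but at most $\beta(k)$ indices are $s$-good for every $s$.

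Fix such an index $i$. The fundamental groupoid of the Schreier graph of $L_i$ is free on the edges of that graph. The path $\pi_i\alpha_s$ crosses $\pi_ie_s$ exactly once, and it crosses no $\pi_ie_t$ with $t>s$. Replacing each $\pi_ie_s$ by $\pi_i\alpha_s$ is therefore an invertible triangular change of basis. If $x_i\notin B$, the loop labelled $x_i$ at the base point is a further member of the new basis.

Consider the graph whose edges are the arcs $\alpha_s$, together with a loop at the base point if $x_i\notin B$. It maps to the graph of the new basis injectively on edges. Such a map is a composition of vertex identifications and an inclusion, so it maps the fundamental group onto a free factor. The image is $\langle B,x_i\rangle$. ∎

**Theorem 2.3.** *For all $k,K$ there is $N$ with the following property. Every subgroup $H$ of rank at most $k$, in a free group with basis $X$, has an algebraic extension $H^{[K]}$ of rank at most $N$ such that:*

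*(a) every algebraic extension of $H$ of rank at most $K$ lies in $H^{[K]}$;*

*(b) for all but at most $N$ elements $x\in X$, every algebraic extension of $\langle H,x\rangle$ of rank at most $K$ lies in $\langle H^{[K]},x\rangle$.*

*Proof.* Consider pairs $(x,E)$ where $x\in X\cup\{1\}$ and $E$ is algebraic over $\langle H,x\rangle$ of rank at most $K$. For a flat $B\ge H$, call the pair *bad for $B$* if $E\not\le\langle B,x\rangle$. In that case $(V_E+V_B)/V_B\neq0$. Moreover, by (F2), $\langle B,x\rangle$ is not a free factor of $\langle B,E\rangle$.

Start with $B_0=\overline H$. Given $B_j$, choose a maximal family of bad pairs whose spaces $(V_E+V_{B_j})/V_{B_j}$ have direct sum. By Lemma 2.2 it has at most $\beta(\operatorname{rk}B_j)$ members. Let $B_{j+1}=\overline L$, where $L$ is generated by $B_j$ and the groups $E$ in this family. Then
$$\operatorname{rk}B_{j+1}\le\operatorname{rk}B_j+K\beta(\operatorname{rk}B_j).$$
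By maximality, every pair bad for $B_j$ satisfies
$$\dim\,(V_E+V_{B_{j+1}})/V_{B_{j+1}}<\dim\,(V_E+V_{B_j})/V_{B_j}.$$
These dimensions start at most $K$. A pair bad for $B_K$ would be bad for all earlier $B_j$, so no pair is bad for $B=B_K$. The rank of $B$ is bounded by some $N=N(k,K)$.

Write $B=H^{[K]}*B'$ with $H^{[K]}$ algebraic over $H$. Taking $x=1$ and using (F2) gives (a).

At most $N$ elements of $X$ lie in $B$, since $c(X)$ is independent. For any other $x\in X$, flatness and (F4) give $\langle B,x\rangle=B*\langle x\rangle$. This group has $H^{[K]}*\langle x\rangle$ as a free factor, so (F2) gives (b). ∎

## 3. Trees

### Conventions

A *tree* is a nonempty set with a ternary operation $m$ such that every finite subset lies in a subalgebra isomorphic to the vertex set of a finite combinatorial tree, with its median operation. Elementary facts about finitely many points can thus be checked in finite trees.

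The *segment* $[x,y]=\{z:m(x,y,z)=z\}$ is linearly ordered from $x$ to $y$. Segments define convex sets and convex hulls. The *directions* at $x$ are the classes of the equivalence relation $x\notin[y,z]$ on the points $y,z\ne x$. Their number is the *valence* of $x$. A *leaf* has valence one, and a *branch point* has valence at least three.

The medians of triples from a set $P$ form a subalgebra, the *median closure* of $P$. Each of its points either lies in $P$ or has at least three directions meeting $P$.

A choice of root $o$ gives a partial order, defined by $x\le y$ if $x\in[o,y]$, with meet $x\wedge y=m(o,x,y)$. An *open end* is a maximal chain with no greatest element. A change of root changes such a chain only in an initial part, so open ends do not depend on the root.

A *cut* is a partition of the tree into two nonempty convex sets, its *sides*. An automorphism *inverts* the cut if it exchanges them.

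We use three operations. Each is canonical and produces a tree containing the old one as a subalgebra.

- **Capping.** Add a greatest element to an open end. The new point is a leaf. After all open ends are capped, none remain.
- **Insertion.** Put into each cut a given linear order, possibly empty, running from one side to the other. To define medians, note that finitely many cuts correspond to distinct edges of every sufficiently large finite subalgebra, and subdivide those edges. The new points have valence two.
- **Grafting.** Attach further trees, each along one point.

Capping and insertion do not change the valences of old points.

Let $Y$ be a subalgebra of $T$, and choose the root in $Y$. A point of $T$ is *beyond* an open end $e$ of $Y$ if it is an upper bound of $e$. If such points exist, they form one side of a cut, and $Y$ lies in the other side. They do exist when $T$ has no open ends. Computing meets gives:

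**(†)** If for some open ends of $Y$ we adjoin one point of $T$ beyond each, the result is a subalgebra, isomorphic to $Y$ with those ends capped.

### Counting branch points

The following is the count of Gaboriau and Levitt [GL], which needs no metric.

**Lemma 3.1.** *Let a free group $C$ of finite rank $k\ge1$ act freely on a tree. Let $x_1,\dots,x_n$ lie in distinct orbits, and let $v_l$ be the number of directions at $x_l$ meeting $\bigcup_jCx_j$. Then*
$$\sum_l(v_l-2)\le2k-2.$$

*Proof.* Let $P$ be the convex hull of a nonempty finite set. For $x\in P$, let $e_P(x)$ be the valence of $x$ in $P$ minus $2$, and put $e_P(x)=0$ outside $P$. This function has finite support and sum $-2$. It is negative only at points of the given finite set.

Fix a basis of $C$ and a ball $W$ about $1$, of positive radius, in the Cayley tree of $C$. Now take $P$ to be the convex hull of $W\{x_1,\dots,x_n\}$. For each basis element $s$, the set $P\cap sP$ contains $x_1$. It is again the convex hull of a finite set, namely of the projections to $P$ of the points spanning $sP$. Define
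$$i(x)=\sum_{g\in C}e_{gP}(x)-\sum_{g\in C}\sum_se_{gP\cap gsP}(x).$$
Since the action is free, these sums are finite. The sum of $i(x)$ over a set of orbit representatives is $2k-2$. Choose the representatives to include the $x_l$.

Let $\Gamma_x$ be the subgraph of the Cayley tree induced on $\{g:x\in gP\}$. For a direction $\delta$ at $x$, let $\Gamma_\delta$ be its subgraph induced on those $g$ for which $gP$ meets $\delta$. An edge $(g,gs)$ of $\Gamma_x$ lies in $\Gamma_\delta$ exactly when $gP\cap gsP$ meets $\delta$. Indeed, if $u\in gP\cap\delta$ and $v\in gsP\cap\delta$, then $m(x,u,v)$ lies in all three sets.

Split $i(x)$ into contributions from the components of $\Gamma_x$. In a given component, choose any vertex $g$. Choose a finite connected subgraph $\Lambda$ of the component containing $g$ and all its vertices and edges with nonzero terms. The contribution of the component is
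$$\sum_\delta\chi(\Lambda\cap\Gamma_\delta)-2\chi(\Lambda)\ \ge\ e_{gP}(x),$$
because a nonempty finite forest has Euler characteristic at least one.

For a representative $x$, the inequality $e_{gP}(x)<0$ forces $x=x_l$ for some $l$, and $g\in W$. All of $W$ lies in the component of $1$ in $\Gamma_{x_l}$. That component contributes at least $e_P(x_l)$, and all remaining components contribute at least zero. Hence $\sum_le_P(x_l)\le2k-2$. Let the radius of $W$ tend to infinity. ∎

### Marked trees

A *marked tree* is a tree in which some points of valence one or two are declared *marked*. The other points are *regular*, and we require at least one. Branch points are regular, so the regular points form a subalgebra.

A *subtree* is a subalgebra, containing a regular point and carrying the induced marking, in which every marked point has the same valence as in the whole tree. An *embedding* is an isomorphism onto a subtree.

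For a free group $G$, a *$G$-tree* is a marked tree with an action of $G$ that is free on the regular points. We apply Lemma 3.1 to those points.

A nontrivial element fixes no branch point. So if it fixes two leaves, all its fixed points lie on the segment between them. In particular it fixes at most two leaves.

A $G$-tree is *complete* if, for every $g\ne1$, the element $g$ has a fixed point and $g^2$ fixes two leaves. The segment between these leaves is the *axis* of $g$. It is $g$-invariant and is shared by all nontrivial powers of $g$. It contains regular points, for example the projection of any regular point. Every regular point $w$ of the axis lies strictly between $g^{-2}w$ and $g^2w$.

If $g$ reverses its axis, it has a unique fixed point. Let $Z(g)$ consist of the two leaves of the axis, together with this fixed point in the reversing case. These points are marked. Equivariant embeddings of complete trees preserve $Z(g)$.

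**Lemma 3.2.** *Every $G$-tree is an invariant subtree of a complete $G$-tree.*

*Proof.* Cap all open ends with marked leaves. Fix $g\ne1$ and put $h=g^2$.

We first find a regular point $w$ such that the convex hull of $\langle g\rangle w$, considered as a tree itself, has no branch point. Start with any regular $x$. By Lemma 3.1 with $k=1$, the hull of $\langle g\rangle x$ has at most one orbit of branch points. If it has none, take $w=x$. Otherwise take $w$ in that orbit. Any branch point of the hull of $\langle g\rangle w$ would then lie in $\langle g\rangle w$, contradicting Lemma 3.1 with $n=1$.

Call a convex set linearly ordered by betweenness a *line*. The hull just found is a line on which $h$ preserves the order. By Zorn's lemma, extend it to a maximal $h$-invariant line $\ell$. Root the tree at $w$, and let $\rho$ be either half of $\ell$.

Suppose $\rho$ has a strict upper bound $u$. The set $U$ of its strict upper bounds is $h$-invariant, and $h$ preserves the order on $U$. Put $u'=u\wedge hu$. If $u'\in\rho$, then $u'$ is an endpoint of $\ell$ and is a branch point fixed by $h$, which is impossible. Thus $u'\in U$. Both $u'$ and $hu'$ lie below $hu$, so $\langle h\rangle u'$ is a chain. Adjoining it to $\ell$ and taking the convex hull contradicts maximality.

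So $\rho$ is a maximal chain. It has a greatest element, which is a leaf fixed by $h$. The two halves of $\ell$ give the two required leaves.

If $g$ has no fixed point, it reverses the segment between these leaves and therefore inverts a cut. Inserting one marked point in every cut now gives a complete $G$-tree. ∎

Let $T$ be a complete $G$-tree with a regular base point $o$. For $H\le G$, let $Y_H$ be the median closure of
$$Ho\ \cup\bigcup_{h\in H\setminus\{1\}}Z(h).$$
Its marked points are exactly the points of the sets $Z(h)$. Hence it is a subtree of $T$ and a complete $H$-tree. It is countable if $H$ is countable. It does not change when $G$ and $T$ are enlarged.

**Lemma 3.3.** *If $H$ has finite rank $k\ge1$, then the regular points of $Y_H$ form at most $2k$ orbits under $H$, and at most $2k$ directions at $o$ meet $Y_H$.*

*Proof.* Let $y$ be regular. A direction at $y$ that meets $Y_H$ meets either $Ho$ or the axis of some $h\in H\setminus\{1\}$. In the latter case it contains a regular point of that axis: it contains the whole axis if $y$ is off the axis, and one of $h^{\pm2}y$ otherwise. A regular point of an axis has at least two directions meeting its own orbit.

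Take $d\ge1$ directions at $o$ meeting $Y_H$. Take also $r$ regular points of $Y_H$ in distinct orbits other than $Ho$. Each of these $r$ points has three directions meeting $Y_H$. Apply Lemma 3.1 to these $r+1$ orbits, together with finitely many orbits of regular axis points witnessing the chosen directions. The additional orbits contribute nonnegatively, so $(d-2)+r\le2k-2$. ∎

Call $a\in G$ *transverse* to $H$ if $ao$ and $a^{-1}o$ lie in two different directions at $o$, neither of which meets $Y_H$.

**Lemma 3.4.** *Let $a$ be transverse to $H$. Then $\langle H,a\rangle=H*\langle a\rangle$, and every regular point of $Y_{\langle H,a\rangle}$ lies in $\langle H,a\rangle Y_H$.*

*If $a'$ is also transverse to $H$, there is an isomorphism $Y_{\langle H,a\rangle}\to Y_{\langle H,a'\rangle}$ fixing $Y_H$. It is equivariant for the group isomorphism fixing $H$ and sending $a$ to $a'$.*

*Proof.* Let $A=H*\langle t\rangle$. Form an $A$-tree $W$ from disjoint copies $gY_H$, for $gH\in A/H$, by joining $go$ to $gto$ with an edge for each $g\in A$. The copies and edges are arranged as in the Bass–Serre tree of $A$.

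Sending $t$ to $a$ gives an equivariant map $W\to T$. Every segment of $W$ is a finite concatenation of edges and of segments inside the copies of $Y_H$. By transversality, the images of consecutive pieces leave their common endpoint in different directions. They therefore concatenate to a segment of $T$. Thus $W\to T$ is an embedding, and $A\to G$ is injective. Identify $A$ and $W$ with their images.

If $g\in A\setminus\{1\}$ is conjugate into $H$, then $Z(g)\subseteq W$. Otherwise $g$ is hyperbolic on the Bass–Serre tree. There is then $w\in Ao$ such that the points $g^nw$ occur in order and run to two open ends of $W$.

This point $w$ lies on the axis of $g$ in $T$. If it did not, then $g^{-2}w,w,g^2w$ would have distinct projections to the axis, and $w$ could not lie between the other two. Hence $g$ does not reverse its axis, and $Z(g)$ consists of one leaf beyond each of these two ends.

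Two hyperbolic elements with the same attracting end have a common positive power, because edge stabilizers are trivial. They therefore give the same leaf beyond that end. By (†), $Y_A$ is obtained from $W$ by capping the ends of hyperbolic elements with marked leaves. This description does not depend on $a$. ∎

## 4. Construction of the group

For $C\le G$ and a $C$-set $J$, write $G\times_CJ$ for the induced $G$-set.

**Lemma 4.1.** *Let $C$ be a flat of the free group $G$. Let $T$ be a $G$-tree and $S$ a $C$-tree. Let $Y$ be a complete $C$-tree embedded equivariantly in both.*

*Then there are a $G$-tree $T_1$, containing $T$ as an invariant subtree, and a $C$-equivariant embedding $S\to T_1$ over $Y$, such that the induced map $G\times_C(S\setminus Y)\to T_1$ is injective with image disjoint from $T$.*

*Proof.* Fix a $G$-invariant order on $G/C$, using Lemma 2.1(c). We use the following equivariant insertion twice.

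Suppose $\sigma$ is an equivariant map from a $C$-set $J$ to the set of sides of cuts of $T$, and its fibres are linearly ordered $C$-equivariantly. Extend $\sigma$ equivariantly to $G\times_CJ$. Order each new fibre first by the coset in $G/C$, and then by the given order. Into a cut $\{U,U'\}$, going from $U$ to $U'$, insert the fibre over $U$ in increasing order, followed by the fibre over $U'$ in decreasing order. This rule is symmetric in the two sides, so the action of $G$ extends.

*Step 1: removing the open ends of $Y$.* Cap all open ends of $T$ and $S$ with marked leaves. The group $C$ acts freely on the set $J$ of open ends of $Y$. Otherwise, by completeness, some nontrivial element would fix three leaves in the capping of $Y$.

For $e\in J$, the points beyond $e$ form a side of a cut, both in $S$ and in $T$. Insert a regular point $y_e$ in this cut of $S$. In $T$, insert $G\times_CJ$ as regular points by the rule above. The actions remain free on regular points.

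By (†), $Y\cup\{y_e:e\in J\}$ is a common invariant subtree of the enlarged trees. It has no open ends, and every element of $C$ still has a fixed point in it. These are the only properties needed below, and the conclusion for the enlarged trees implies the original conclusion. We rename them $T,S,Y$.

*Step 2: the convex hull.* Let $S_0$ be the convex hull of $Y$ in $S$. Since $Y$ is closed under medians, exactly two directions at each point of $S_0\setminus Y$ meet $Y$. Thus $S_0$ is obtained by inserting linear orders in cuts of $Y$.

No element of $C$ inverts a cut of $Y$, since each has a fixed point. We may therefore choose, $C$-equivariantly, a first side $U$ for each cut $\{U,U'\}$ of $Y$. The convex hulls of $U$ and $U'$ in $T$ are disjoint. For $u'\in U'$, put
$$\widetilde U=\{x\in T:[x,u']\text{ meets the convex hull of }U\}.$$
This set does not depend on $u'$. It is a side of a cut of $T$, and $\widetilde U\cap Y=U$.

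Apply equivariant insertion with $J=S_0\setminus Y$. Send the points in the cut $\{U,U'\}$ to $\widetilde U$, ordered as in $S$ from $U$ to $U'$. Keep their markings. The resulting $G$-tree contains a $C$-equivariant copy of $S_0$ over $Y$.

*Step 3: the remaining branches.* Root $S$ in $Y$ and let $x\in S$. We claim that the chain $\{x\wedge y:y\in Y\}$ has a greatest element.

If $x\wedge y<x\wedge y'$, then $x\wedge y=y\wedge y'\in Y$. So if the chain had no greatest element, it would lie in $Y$. As $Y$ has no open ends, the chain would have an upper bound $y^*\in Y$. But then $x\wedge y^*$ would be its greatest element.

Call this greatest element $\pi(x)$. The segment $[x,\pi(x)]$ meets $S_0$ only in $\pi(x)$. Hence $S$ is obtained from $S_0$ by grafting $\pi^{-1}(z)$ at each point $z$. Nontrivial grafts occur only at regular points, because every direction at a marked point of $S_0$ already meets $Y$.

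For each class $(g,z)\in G\times_CS_0$, graft a copy of $\pi^{-1}(z)$ at $gz$. The action extends and is free on regular points. All marked points have their required valences. This is the desired tree $T_1$. ∎

**Lemma 4.2.** *Let $T$ be a $G$-tree and let $\tau_1,\dots,\tau_s$ be isomorphisms between subtrees of $T$. Put $\Gamma=G*F(t_1,\dots,t_s)$. Suppose there is a $G$-equivariant map $\lambda$ from the regular points of $T$ to $\Gamma$ such that*
$$\lambda(\tau_jx)=t_j\lambda(x)$$
*for every regular $x$ in the domain of $\tau_j$. Then $T$ embeds $G$-equivariantly in a complete $\Gamma$-tree in which each $t_j$ extends $\tau_j$.*

*Proof.* Apply Lemma 4.1 with $C=1$, with $S$ a copy of $T$, and with $Y=\operatorname{dom}\tau_j$ embedded in $T$ by $\tau_j$. This extends $\tau_j$ to an embedding $T\to T_1$. The new values $\tau_jx$ lie in distinct new free $G$-orbits.

For regular $x$, put $\lambda(g\tau_jx)=gt_j\lambda(x)$ on these orbits. Extend $\lambda$ equivariantly in any way to the other new regular orbits. The hypotheses now hold for $T_1$. The same procedure extends $\tau_j^{-1}$.

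Repeat this $\omega$ times, treating every $\tau_j^{\pm1}$ infinitely often. On the union each $\tau_j$ is an automorphism, so $\Gamma$ acts. The map $\lambda$ is now $\Gamma$-equivariant, so the action on regular points is free. Finish with Lemma 3.2. ∎

Let $T$ be a complete $G$-tree with base point $o$. An *extension problem* is a triple $(C,F,S)$ such that:

- $C$ is a flat of $G$, and $F$ is a finitely generated free group;
- $S$ is a countable $(C*F)$-tree containing $Y_C$ as a $C$-invariant subtree;
- regular points of $Y_C$ in different $C$-orbits lie in different $(C*F)$-orbits.

The last condition concerns $S$ only. Different $C$-orbits may well lie in the same $G$-orbit in $T$.

**Lemma 4.3.** *For every extension problem there is a complete $(G*F)$-tree containing $T$ as a $G$-invariant subtree and containing a $(C*F)$-equivariant copy of $S$ over $Y_C$.*

*Proof.* Take $T_1$ from Lemma 4.1. Let $\tau_j$ be the action of the $j$-th generator of $F$ on the copy of $S$.

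Choose a $G$-equivariant map $\lambda$ from the regular points of $T$ to $G*F$. By the orbit condition, its restriction to the regular points of $Y_C$ extends $(C*F)$-equivariantly to the regular points of $S$. By the last assertion of Lemma 4.1, these two maps have a common $G$-equivariant extension to the regular points of $T_1$. Apply Lemma 4.2. ∎

**Proposition 4.4.** *There are a free group $G$, with a basis containing distinct elements $a_0,a_1,\dots$, and a complete $G$-tree $T$ with base point $o$, such that:*

**(R1)** *The set of regular points is $Go$.*

**(R2)** *The points $a_i^{\pm1}o$ lie in pairwise distinct directions at $o$.*

**(R3)** *For every extension problem $(C,F,S)$ and every countable $P\subseteq G$, there is an injective homomorphism $\psi:C*F\to G$ fixing $C$, with an equivariant embedding $S\to T$ fixing $Y_C$. Moreover, $G$ has a free factor of the form $G'*\psi F$ with $C\cup P\subseteq G'$.*

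*Proof.* Start with the free group on the $a_i$ and a completion of its Cayley tree, all of whose vertices are declared regular.

Perform $\omega_1$ rounds. At the start of each round, list all current regular points and, up to isomorphism, all current extension problems. Treat them one after another, taking unions at limit stages.

For a listed point $x$ not yet in the orbit of $o$, apply Lemma 4.2 to the map $o\mapsto x$, with $\lambda(o)=1$ and $\lambda(x)=t_1$. For an extension problem, apply Lemma 4.3. A listed problem remains a problem until it is treated, because flats and the trees $Y_C$ persist.

Each step adds a free factor to the group. So the final group is free, and every intermediate group is a free factor of it. Unions of chains preserve completeness and the valences of marked points.

Properties (R1) and (R2) follow. For (R3), the countable set $C\cup P$ is present at the start of some round. Take $G'$ to be the group just before the problem is treated in that round. ∎

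Fix this $G$ and $T$. Identify $G$ with the regular points, so that $o=1$. Let $\sim$ be the equivalence relation on $G$ whose classes are $\{1\}$ and the nonempty intersections of $G$ with directions at $1$. Then
$$u\ne1\ \text{ and }\ v\not\sim u^{-1}\quad\Longrightarrow\quad uv\sim u. \tag{2}$$
Indeed, $1\in[u^{-1},v]$ implies $u\in[1,uv]$.

## 5. A back-and-forth system

Take ultrapowers ${}^*G$, ${}^*T$, ${}^*\mathbb N$ by a nonprincipal ultrafilter on $\mathbb N$. An *internal* set or map is an ultraproduct of sets or maps.

**In this section, generated subgroups, ranks, free products, flats, algebraic extensions and the trees $Y_H$ are all understood internally, that is, coordinatewise.** The preceding results transfer by Łoś's theorem. We also use countable saturation: a finitely satisfiable countable family of internal conditions is satisfiable.

A *block* is an ultraproduct of subgroups of $G$ of bounded rank. A set $\mathbf H\subseteq{}^*G$ is *closed* if it is the union of an increasing sequence of blocks $H_0\le H_1\le\cdots$ and every block $H\subseteq\mathbf H$ satisfies:

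- **(C1)** the regular points of $Y_H$ lie in $\mathbf H$;
- **(C2)** every block algebraic over $H$ lies in $\mathbf H$.

A block has finitely many generators, so any block contained in $\bigcup_rH_r$ lies in some $H_r$. By (F2), it suffices to check (C1) and (C2) for the $H_r$. In a closed set we can replace $H_r$ by $\overline{H_r}$, and so assume that the $H_r$ are flats.

**Lemma 5.1.** *Every countable union of blocks lies in a closed set.*

*Proof.* Start with $H_0=1$. Let $H_{r+1}$ be generated by $H_r$, the $r$-th given block, the regular points of $Y_{H_r}$, and the groups $H_j^{[K]}$ for $j,K\le r$. This is a block by Lemma 3.3 and Theorem 2.3. The union is closed by Theorem 2.3(a). ∎

An *embedding of a block* $L$ is an internal embedding of marked trees $\psi:Y_L\to{}^*T$ that restricts to a group homomorphism on $L$ and satisfies $\psi(hy)=\psi(h)\psi(y)$. It maps $Y_H$ onto $Y_{\psi H}$ for every block $H\le L$.

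Such an embedding is determined by its restriction to $L$. To see this, note that it preserves medians and the sets $Z(h)$. The two leaves in $Z(h)$ are distinguished by the order of $w$ and $h^2w$, where $w$ is the projection of $1$ to the axis.

An *isomorphism* $\theta:\mathbf H\to\mathbf H'$ between closed sets is a compatible family of embeddings of the blocks in $\mathbf H$, such that $\theta(\mathbf H)=\mathbf H'$. Its inverse is again an isomorphism.

**Proposition 5.2.** *Let $\theta:\mathbf H\to\mathbf H'$ be an isomorphism of closed sets, and let $\mathbf L\supseteq\mathbf H$ be closed. Then $\theta$ extends to an isomorphism from $\mathbf L$ onto a closed set.*

*Proof.* Write $\mathbf H=\bigcup H_r$ with the $H_r$ flats, and $\mathbf L=\bigcup L_n$ with $H_n\le L_n$.

Each $\theta H_r$ is a flat. Indeed, $\overline{\theta H_r}$ lies in $\mathbf H'$ by (C2). Its preimage contains $H_r$ and has no larger rank, so it equals $H_r$.

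By (C2), for all $n,K$ we can choose $q(n,K)\ge n$ with $L_n^{[K]}\le L_{q(n,K)}$. We seek an internal partial map $\psi$ on ${}^*T$ satisfying these internal conditions:

- **(A$_n$)** $\psi$ restricts to an embedding of $L_n$ and agrees with $\theta$ on $Y_{H_n}$.
- **(B$_{n,K}$)** Every algebraic extension of $\psi L_n$ of rank at most $K$ lies in $\psi L_{q(n,K)}$.

For such a map, $\bigcup\psi L_n$ satisfies (C1) because $\mathbf L$ does, and it satisfies (C2) by the conditions (B). So it is the required closed set. By saturation, it suffices to satisfy finitely many conditions. Choose $l$ at least as large as all the indices $n$ and $q(n,K)$ involved.

*Step 1: a free splitting over $\mathbf H$.* Choose a block $F$ of least rank such that $L_l\le\langle H_r,F\rangle$ for some $r$. We may take $r\ge l$. We claim that
$$\langle H_s,F\rangle=H_s*F\qquad\text{for all }s\ge r. \tag{3}$$
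Otherwise (F4) gives $\operatorname{rk}\langle H_s,F\rangle<\operatorname{rk}H_s+\operatorname{rk}F$. Write this group as $E*F_1$ with $E$ algebraic over $H_s$. Since $H_s$ is a flat, $\operatorname{rk}E\ge\operatorname{rk}H_s$, and so $\operatorname{rk}F_1<\operatorname{rk}F$. But $E\subseteq\mathbf H$ by (C2). This contradicts the choice of $F$.

*Step 2: copying the splitting.* Put $C=H_r$ and $A=C*F$. By (3), $A\cap\mathbf H=C$.

Suppose $y,y'$ are regular points of $Y_C$ and $\alpha y=y'$ with $\alpha\in A$. By (C1), $\alpha=y'y^{-1}\in\mathbf H$, so $\alpha\in C$. Therefore, after identifying $(C,Y_C)$ with its image under $\theta$, the triple $(\theta C,F,Y_A)$ is an internal extension problem.

The set $\mathbf H'$ lies in an ultraproduct $P$ of countable sets: in each coordinate, take the union of the subgroups representing the blocks $\theta H_s$. By (R3) we obtain an embedding $\psi$ of $A$ agreeing with $\theta$ on $Y_C$, and a free factor $G'*\psi F$ of ${}^*G$ with $\mathbf H'\subseteq G'$. The required conditions (A$_n$) hold.

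*Step 3: no new algebraic extensions.* Let (B$_{n,K}$) be one of the required conditions, and let $E$ be algebraic over $\psi L_n$ of rank at most $K$. By (F2), $E\le G'*\psi F$.

Put $J=\langle E,\theta C,\psi F\rangle$. By (F1), $(J\cap G')*\psi F$ is a free factor of the block $J$. In particular $J\cap G'$ is a block. By (F3) it has a free factor $E_1$ algebraic over $\theta C$.

Since $\mathbf H'$ is closed, $E_1\le\theta H_s$ for some $s\ge r$. The free factor $E_1*\psi F$ of $J$ contains $\psi L_n$, so (F2) gives
$$E\le E_1*\psi F\le\theta H_s*\psi F.$$
By (3), the maps $\theta$ and $\psi$ combine to a group isomorphism $H_s*F\to\theta H_s*\psi F$. The preimage of $E$ is algebraic over $L_n$ of rank at most $K$. It therefore lies in $L_{q(n,K)}\le A$. On $A$ the isomorphism equals $\psi$, so $E\le\psi L_{q(n,K)}$. ∎

**Corollary 5.3.** *Every isomorphism between closed sets is a partial elementary map of $({}^*G,\cdot,\sim)$.*

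*Proof.* These maps preserve multiplication and medians, hence also $\sim$. By Lemma 5.1 and Proposition 5.2, they form a back-and-forth system. ∎

For a closed set $\mathbf H=\bigcup H_r$ and $x\in{}^*G$, put $\mathbf H[x]=\bigcup_r\langle H_r,x\rangle$. Call $x$ *generic over $\mathbf H$* if $x$ is transverse to every $H_r$ and $\mathbf H[x]$ is closed. By Lemma 3.4, transversality already implies (C1) for $\mathbf H[x]$.

**Lemma 5.4.** *Let $\mathbf H$ be closed.*

*(a) Any two elements generic over $\mathbf H$ have the same type over $\mathbf H$.*

*(b) For all but countably many $i\in{}^*\mathbb N$, the element $a_i$ is generic over $\mathbf H$.*

*(c) If $x$ is generic over $\mathbf H$, so is $x^{-1}$.*

*(d) If $y$ is generic over $\mathbf H$, $x$ is generic over $\mathbf H[y]$, and $g\in\mathbf H$, then $xgy$ is generic over $\mathbf H$.*

*Proof.* (a) Let $x,x'$ be generic. Lemma 3.4 gives embeddings of the blocks $\langle H_r,x\rangle$ fixing $H_r$ and sending $x$ to $x'$. They are compatible, since an embedding is determined by its group homomorphism. Apply Corollary 5.3.

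(b) By Lemma 3.3 and (R2), for each $r$ only finitely many $a_i$ fail to be transverse to $H_r$. By Theorem 2.3(b), for each $r,K$ and all but finitely many $i$, every algebraic extension of $\langle H_r,a_i\rangle$ of rank at most $K$ lies in $\langle H_r^{[K]},a_i\rangle$. Since $H_r^{[K]}\subseteq\mathbf H$, this gives (C2) for $\mathbf H[a_i]$ outside a countable set of indices.

(c) This is immediate from the definition.

(d) Put $z=xgy$. By (2),
$$z\sim x\qquad\text{and}\qquad z^{-1}\sim y^{-1}g^{-1}\sim y^{-1}.$$
The directions of $x$ and $y^{-1}$ are distinct and miss every $Y_{H_r}$. So $z$ is transverse to every $H_r$.

A block algebraic over $\langle H_r,z\rangle$ lies in the closed set $\mathbf H[y][x]$. Hence, for some $s\ge r$ with $g\in H_s$, it lies in
$$H_s*\langle y\rangle*\langle x\rangle=H_s*\langle z\rangle*\langle y\rangle.$$
By (F2) it lies in $H_s*\langle z\rangle$. This proves (C2) for $\mathbf H[z]$. ∎

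## 6. Proof of Theorem 1.1

Let $M$ be a countable elementary substructure of $(G,\cdot,\sim)$ containing all $a_i$ with $i\in\mathbb N$. Its underlying group is free. It has infinite rank, because by (F1) it has $\langle a_i:i\in\mathbb N\rangle$ as a free factor.

**Claim.** *For every formula $\varphi(x;u)$ there is $N_\varphi$ such that, for every tuple $b$ from $G$, either $\varphi(a_i;b)$ or its negation holds for at most $N_\varphi$ indices $i\in\mathbb N$.*

Suppose not. Then in the ultrapower there is a tuple $b$ for which the internal set $\{i\in{}^*\mathbb N:\varphi(a_i;b)\}$ and its complement are both infinite. By saturation, both are uncountable. Choose a closed set $\mathbf H$ containing $b$. By Lemma 5.4(b), each of the two sets contains an index $i$ with $a_i$ generic over $\mathbf H$. This contradicts Lemma 5.4(a), and proves the claim.

For each finite set of indices, the claim is a first-order statement. It therefore holds for parameters in the monster model too. Thus
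$$p=\lim_{i\to\infty}\operatorname{tp}(a_i/\text{monster})$$
exists. It is definable over $M$: its defining formula $d_px\,\varphi(x;u)$ says that a majority of $a_0,\dots,a_{2N_\varphi}$ satisfy $\varphi(x;u)$.

**Proof of (1).** Let $\Theta_n(x_1,\dots,x_n)$ be the formula over $M$ saying that, for every $u$, at most $N_\varphi$ of the statements $\varphi(x_j;u)$ disagree with $d_px\,\varphi(x;u)$.

Every $n$-tuple of distinct elements $a_i$ satisfies $\Theta_n$. The Morley power $p^{(n)}$ is the iterated limit of the types of these tuples, so $\Theta_n\in p^{(n)}$. Hence $p$ is generically stable over $M$. The formulas $\Theta_n$ also witness directly that $p$ is fim, with error at most $N_\varphi/n$.

**Proof of (2).** By Łoś's theorem, for each tuple $b$ from ${}^*G$, all but finitely many $i\in{}^*\mathbb N$ satisfy
$$\varphi(a_i;b)\leftrightarrow d_px\,\varphi(x;b).$$
By Lemma 5.4(a) and (b), every element generic over a closed set $\mathbf H$ therefore realizes $p|\mathbf H$.

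Given $g$ and $b$ in ${}^*G$, choose a closed set $\mathbf H$ containing $M$, $g$ and $b$. Choose $y_0$ generic over $\mathbf H$, and $x_0$ generic over $\mathbf H[y_0]$. By Lemma 5.4(d), $x_0gy_0$ realizes $p|\mathbf H$. Thus
$$d_py\,d_px\,\varphi(xgy;b)\iff\varphi(x_0gy_0;b)\iff d_pz\,\varphi(z;b).$$
The equivalence of the outer two formulas, for all $g$ and $b$, is a first-order sentence over $M$. It therefore holds in the monster model, where it says that $p*\delta_g*p=p$. In the same way, Lemma 5.4(c) gives $p^{-1}=p$.

**Proof of (3).** Let $g,h\in G$ with $g\ne1$. By (R2) and (2), for all but finitely many $i$ we have
$$a_i\not\sim g,\qquad a_ih\sim a_i\not\sim g^{-1},\qquad\text{and hence}\qquad ga_ih\sim g.$$
So the sentence
$$\forall g\ne1\ \forall h\ \ d_px\,\big(x\not\sim g\ \wedge\ gxh\sim g\big)$$
holds in $G$, and therefore in the monster model.

It follows that $\delta_g*p*\delta_h=p$ forces $g=1$. Since $p^{-1}=p$, taking inverses shows that it also forces $h=1$. Hence the types $\delta_g*p*\delta_h$ are pairwise distinct. ∎
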